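\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.6cm]{geometry}
\setlist[enumerate]{label={\rm(\arabic*)},leftmargin=4ex,itemsep=0ex,topsep=0.5ex}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmstar}{Theorem}
\renewcommand{\thethmstar}{\Alph{thmstar}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ot}{\otimes}
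\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\wrr}{\mathrm{wr}}

\begin{document}

\begin{center}
{\LARGE\bf A class of type III factors with a unique\\[0.5ex] compact quantum group structure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We construct W$^*$-superrigid compact quantum groups that are not of Kac type. More precisely, for every $0<\la\leq 1$, we construct a $\sigma$-finite factor of type III$_\la$, with nonseparable predual, that carries exactly one compact quantum group structure up to isomorphism.
\end{abstract}

\section{Introduction}

A discrete group $G$ can be read off from its von Neumann algebra $L(G)$ once the comultiplication $u_g\mapsto u_g\ot u_g$ is known. One calls $G$ \emph{W$^*$-superrigid} if the von Neumann algebra alone suffices. The first such groups were found in \cite{IPV10}, by applying Popa's deformation/rigidity theory to the comultiplication of an unknown second group. Further examples include left-right wreath products \cite{BV12} and groups with property~(T) \cite{CIOS21}.

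The general framework for comultiplications is Woronowicz' theory \cite{Wo95}. A \emph{compact quantum group structure} on a von Neumann algebra $M$ is a faithful normal unital $*$-homomorphism $\Delta:M\to M\ovt M$ that is coassociative and admits a faithful normal left and right invariant state, the \emph{Haar state}. It is of \emph{Kac type} if this state is a trace. Following Donvil and Vaes \cite[Definition A]{DV25}, $(M,\Delta)$ is \emph{quantum W$^*$-superrigid} if every compact quantum group structure on $M$ is isomorphic to $\Delta$. The first examples were obtained in \cite{DV25}. Their von Neumann algebras are II$_1$ factors of the co-induced Bernoulli type whose group measure space decompositions were classified in \cite{KV15}.

To the best of our knowledge, all superrigid quantum groups found so far are of Kac type, and it was open whether there are any others. The known results on type III factors point towards flexibility: by \cite{KS22}, for every $0<\la\leq1$, the injective factor of type III$_\la$ carries uncountably many nonisomorphic compact quantum group structures. Our main theorem says that superrigidity does occur in each of these types.

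\begin{thmstar}\label{thmA}
For every $0<\la\leq 1$, there exists a quantum W$^*$-superrigid compact quantum group $(M,\Delta)$ such that $M$ is a factor of type III$_\la$. In particular, $(M,\Delta)$ is not of Kac type.
\end{thmstar}

No assumption is made on the competing quantum group or on its Haar state. The factors in Theorem \ref{thmA} do not have a separable predual and the proof uses this in an essential way. The problem remains open for second countable quantum groups.

The factors $M$ are wreath products over the \emph{long rational line} $I=(\om_1^{\rm op}+\om_1)\times\mathbb{Q}$, ordered lexicographically. Let $(B,\Delta_B)$ be any compact quantum group, with Haar state $\vphi_B$. Let $S\subset B$ be an icc group of unitaries that are \emph{group-like}, meaning that $\Delta_B(s)=s\ot s$. Denote by $H$ the group of boundedly supported order automorphisms of $I$ and by $S^I_b$ the group of boundedly supported functions $I\to S$. The group $G=S^I_b\rtimes H$ acts on the infinite tensor product $(B,\vphi_B)^I$, with $H$ permuting the tensor factors and $f\in S_b^I$ acting by $\bigotimes_i \Ad f(i)$. We define $M=W(B,S)$ as the crossed product in which the canonical unitary $u_f$ is identified with $\bigotimes_i f(i)\in B^I$ whenever $f$ has finite support.

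We call a compact quantum group structure $\Delta'$ on $B$ \emph{admissible} if its Haar state is $\vphi_B$ and all elements of $S$ are group-like for $\Delta'$. It then induces a compact quantum group structure $\Delta'_\wrr$ on $M$, which equals $\Delta'$ on each copy of $B$ and makes all $u_g$ group-like.

\begin{thmstar}\label{thmB}
Let $M=W(B,S)$. Every compact quantum group structure on $M$ is of the form $\Ad\Om\circ\Delta'_\wrr$, where $\Delta'$ is an admissible structure on $B$ and $\Om\in M\ovt M$ is a unitary.
\end{thmstar}

We prove Theorem \ref{thmB} in Section \ref{sec.proofB}. To deduce Theorem \ref{thmA}, we need a base $B$ for which both $\Om$ and $\Delta'$ can be eliminated. This division of the problem into three parts is due to \cite{DV25}. We deal with $\Om$ in Section \ref{sec.twist}. In Section \ref{sec.suq}, we prove that for $q^2\leq 1/3$, the quantum group $\SU_q(2)$ is determined, up to the sign of $q$, by its von Neumann algebra, its Haar state and its circle of automorphisms. In Section \ref{sec.examples}, we remove the sign ambiguity and give the examples.

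Outside the Kac case, $\Delta(M)$ is not invariant under the modular group of the product of the Haar states, so that the conditional expectations used in deformation/rigidity theory are missing. We rely instead on the size of $G$. We first prove that $\Delta(M)'\cap M\ovt M=\C1$, by reducing to a theorem of \cite{KS22}. A commutator trick from the theory of infinite transformation groups \cite{Ga95,CF06} shows that the $u_g$ are uniformly close to coefficients of corepresentations of bounded quantum dimension. This is a version of the positive height condition of \cite{IPV10} and \cite[Section 4]{KV15}. A maximality argument then shows that $u_g$ is group-like when $g$ is supported outside a fixed bounded interval. After untwisting a $1$-cocycle, we recover the base as the commutant of a stabilizer, as in the proof of \cite[Theorem 5.1]{KV15}.

\section{Preliminaries}

\subsection{Compact quantum groups}

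Let $(M,\Delta)$ be a compact quantum group with Haar state $\psi$. We refer to \cite{Wo95}, \cite{KuV03} and \cite[Chapter 1]{NT13} for the following facts. All corepresentations are unitary and finite dimensional. For every class $\al\in\Irr$ of irreducible corepresentations, we fix a representative $v=v^\al$, with $\Delta(v_{ij})=\sum_k v_{ik}\ot v_{kj}$, whose canonical positive matrix $\rho=\rho^\al$ is diagonal. The quantum dimension $d_\al=\Tr\rho=\Tr\rho^{-1}\geq\dim v$ is additive and multiplicative. The coefficient spaces $C_\al=\operatorname{span}\{v^\al_{ij}\}$ are mutually orthogonal, they span a weakly dense Hopf $*$-algebra $\cO(M)$, and
\begin{equation}\label{eq.schur}
\psi(v_{ij}^*v_{kl})=\delta_{ik}\delta_{jl}\,\rho_i^{-1}/d_\al\;,\qquad \psi(v_{ij}v_{kl}^*)=\delta_{ik}\delta_{jl}\,\rho_j/d_\al\;.
\end{equation}
The modular group $\sigma_t$, the translations $\kappa_t$ by the Woronowicz characters and the unitary antipode $R$ are given by
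\begin{equation}\label{eq.flows}
\sigma_t(v_{ij})=(\rho_i\rho_j)^{\ii t}v_{ij}\;,\qquad \kappa_t(v_{ij})=\rho_i^{\ii t}v_{ij}\;,\qquad R(v_{ij})=(\rho_j/\rho_i)^{1/2}v_{ji}^*\;.
\end{equation}
These are $\psi$-preserving automorphisms, resp.\ an anti-automorphism, of $M$. They commute with all quantum group automorphisms.

Put $\phi_\al^\pm=d_\al^{-1}\Tr((\rho^\al)^{\pm1}\,\cdot\,)$. If $P$ is the projection onto a subcorepresentation of $v^\al\ot v^{\al'}=v^\al_{13}v^{\al'}_{23}$ of quantum dimension $d_P$, then
\begin{equation}\label{eq.partial}
(\phi^-_\al\ot\id)(P)=\frac{d_P}{d_\al d_{\al'}}\,1\qquad\text{and}\qquad(\id\ot\phi^+_{\al'})(P)=\frac{d_P}{d_\al d_{\al'}}\,1\;.
\end{equation}
Indeed, applying $\psi$ to $(v^\al_{13})^*Pv^\al_{13}=v^{\al'}_{23}P(v^{\al'}_{23})^*$ shows that both partial traces are the same scalar, and this scalar equals $(\phi_\al^+\ot\phi^+_{\al'})(P)$.

We write $\|x\|_\psi=\psi(x^*x)^{1/2}$. We denote by $x_\al$ the orthogonal projection of $x\in M$ onto $C_\al$, which is a slice of $\Delta(x)$. The set $\supp x=\{\al\mid x_\al\neq0\}$ is countable and $\supp x^*$ is its conjugate. We call $N\subset M$ a \emph{small subalgebra} if it is the weakly closed span of the $C_\al$ with $\al$ in a nonempty countable subset of $\Irr$ that is closed under conjugates and under components of tensor products. Then $(N,\Delta)$ is a compact quantum group with separable predual, and there is a $\psi$-preserving conditional expectation $E_N:M\to N$. Every countable subset of $M$, resp.\ $M\ovt M$, lies in $N$, resp.\ $N\ovt N$, for some small $N$.

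The next lemma is known, see \cite[Theorem 6.1]{KS22} and the discussion there. We include a short proof, based on the computation in \cite{Kr26}.

\begin{lemma}\label{lem.atom}
If $(M,\Delta)$ is a compact quantum group and $M$ has a minimal projection, then $M$ is finite dimensional.
\end{lemma}

\begin{proof}
Take a central projection $z$ such that $Mz$ is a type I factor. By continuity, $\kappa_t(z)=z$. So there is a strongly continuous unitary group $a_t\in Mz$ with $a_tx=\kappa_t(x)a_t$ for all $x\in M$. For irreducible $v$, the KMS condition gives
$$\psi(a_t)=\sum_j\psi(a_tv_{ij}v_{ij}^*)=\rho_i^{\ii t}\sum_j\psi(v_{ij}a_tv_{ij}^*)=\rho_i^{1+\ii t}\sum_j\rho_j\,\psi(a_tv_{ij}^*v_{ij})\;.$$
Dividing by $\rho_i^{1+\ii t}$ and summing over $i$, we get $\Tr(\rho^{-1-\ii t})\psi(a_t)=\Tr(\rho^{-1})\psi(a_t)$. Since $\psi(a_t)\neq0$ for small $t$, this forces $\rho=1$. So $\psi$ is a trace and $Mz$ is finite dimensional. Computing the trace of $z$ on $L^2(M)$ by \eqref{eq.schur}, we find $\dim Mz=\psi(z)\sum_\al(\dim v^\al)^2$. Thus $\Irr$ is finite.
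\end{proof}

\subsection{Wreath products over the long rational line}\label{sec.wreath}

We use the notation of the introduction. The order $I$ is dense and has no endpoints, its bounded subsets are countable and its countable subsets are bounded. A \emph{segment} is an interval $[i,j]$ with $i<j$. By Cantor's theorem on countable dense orders, any two segments are isomorphic, and an isomorphism between two segments in an open interval $U$ extends to an element of $H$ supported in $U$. We write $J<J'$ if $J$ lies strictly to the left of $J'$.

The \emph{support} of $(f,h)\in G$ is the set of $i$ with $f(i)\neq 1$ or $hi\neq i$. We denote by $G(U)$ the group of elements supported in $U\subset I$. Elements with disjoint supports commute. A countable family of elements supported in pairwise disjoint segments has a well defined product in $G$. In particular, if $J$ is a segment, $g\in G(J)$ and $t\in H$ satisfies $J<tJ$, then
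\begin{equation}\label{eq.swindle}
g=[y,t]=yty^{-1}t^{-1}\quad\text{where}\quad y=\prod_{k\geq0}t^kgt^{-k}\;.
\end{equation}
The first part of the following lemma is a strong distortion property in the sense of \cite{Ga95,CF06}.

\begin{lemma}\label{lem.group}
\begin{enumerate}
\item There are sequences $c_n,t_n\in G$ such that every sequence $g_n\in G$ can be written as $g_n=hc_n^{-1}[y,t_n]c_nh^{-1}$ for some $h,y\in G$ that do not depend on $n$.
\item If a segment $J$ lies in the interior of a segment $J'$, then $G(I\setminus J')$ is contained in the commutator subgroup of $G(I\setminus J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix pairwise disjoint open intervals $U_n$, segments $J_n\subset U_n$, elements $t_n\in H$ supported in $U_n$ with $J_n<t_nJ_n$, and $c_n\in H$ with $c_nJ_0=J_n$. Given $(g_n)$, choose $h\in H$ such that all $g_n$ are supported in $hJ_0$. Then $g_n'=c_nh^{-1}g_nhc_n^{-1}\in G(J_n)$ and $y=\prod_{n,k\geq 0}t_n^kg_n't_n^{-k}$ satisfies $[y,t_n]=g_n'$ for all $n$.

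(2) An element of $G(I\setminus J')$ is a product of two elements that are supported in segments disjoint from $J$. Apply \eqref{eq.swindle} to both, with $t$ supported outside $J$.
\end{proof}

The algebra $M=W(B,S)$ is a cocycle crossed product of $B^I$ by $G/S^{(I)}$, where $S^{(I)}$ is the group of finitely supported functions. It has a faithful normal state $\vphi$ that extends the product state and vanishes on $B^Iu_g$ for $g\notin S^{(I)}$. All $u_g$ belong to the centralizer of $\vphi$. We denote by $B_i\subset M$ the copy of $B$ at $i\in I$. When $\Delta'$ is admissible, the copies of $\cO(B,\Delta')$ and the $u_g$ generate a Hopf $*$-algebra that is spanned by coefficients of corepresentations and on which $\vphi$ is invariant. Its comultiplication therefore extends to $M$, and this defines $\Delta'_\wrr$.

Let $F\subset I$ be a finite, possibly empty, union of segments and points. We write $M_F$ for the von Neumann algebra generated by $B^F$ and the $u_g$, $g\in G(F)$, and $E_F$ for the $\vphi$-preserving conditional expectation onto $M_F$. So $M_{\{i\}}=B_i$ and $M_\emptyset=\C1$. For disjoint segments $J,J'$, the algebras $M_J$ and $M_{J'}$ commute and are $\vphi$-independent, so that $M_{J\cup J'}=M_J\ovt M_{J'}$.

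Because countable subsets of $I$ are bounded, every countable subset of $L^2(M)$ lies in $L^2(M_J)$ for some segment $J$. Hence every countable subset of $M$, resp.\ $M\ovt M$, lies in some $M_J$, resp.\ $M_J\ovt M_J$. For the same reason, every normal state $\psi$ on $M$ satisfies $\psi=\psi\circ E_J$ for all large enough segments $J$.

\begin{lemma}\label{lem.commutant}
Let $F$ be as above, $n\geq1$ and $Q$ any von Neumann algebra. The elements of $M^{\ovt n}\ovt Q$ that commute with $u_k^{\ot n}\ot1$ for all $k\in G(I\setminus F)$ are precisely those of $M_F^{\ovt n}\ovt Q$. In particular, $M$ and the centralizer of $\vphi$ are factors and $G$ is icc.
\end{lemma}

\begin{proof}
Taking slices, we may assume that $Q=\C$. It suffices to write $L^2(M)\ominus L^2(M_F)$ as an orthogonal direct sum of subspaces that are permuted by the $\Ad u_k$, $k\in G(I\setminus F)$, with infinite orbits. We start from the subspaces $L^2(B^I)u_g$, indexed by $G/S^{(I)}$. Write $g=(f,h)$.

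Assume that $hi\neq i$ for some $i\notin F$. If $k\in H$ is supported in a small interval around $i$, then $khk^{-1}$ maps $ki$ to $hi$. This gives infinitely many distinct conjugates of $h$. Next assume that $h$ is supported in $F$, but $f(i)\neq1$ for infinitely many $i\notin F$. Since $S$ is icc, we find functions $k_1,k_2,\ldots$ supported on these points such that at each of them, the conjugates $k_m(i)f(i)k_m(i)^{-1}$ are distinct. The $k_mgk_m^{-1}$ are then distinct modulo $S^{(I)}$.

In the remaining case, we may take $g\in G(F)$, so that $g$ commutes with $G(I\setminus F)$. The orthogonal complement of $L^2(B^F)u_g$ in $L^2(B^I)u_g$ is the sum of the subspaces $\bigl(L^2(B^F)\ot(L^2(B)\ominus\C1)^{\ot F'}\bigr)u_g$, over all finite nonempty $F'\subset I\setminus F$. These sets $F'$ have infinite orbits.
\end{proof}

\section{Irreducibility of the comultiplication}

In this section and the next two, we fix $M=W(B,S)$ and an arbitrary compact quantum group structure $\Delta$ on $M$, with Haar state $\psi$. Corepresentations, supports of elements of $M$ and small subalgebras are taken with respect to $\Delta$. The following property is called the $1$-icc condition in \cite{KS23}.

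\begin{prop}\label{prop.irred}
We have $\Delta(M)'\cap M\ovt M=\C1$.
\end{prop}

\begin{proof}
Let $z=z^*$ commute with $\Delta(M)$ and put $Z=\{(\id\ot\om)(z)\mid\om\in M_*\}$. Every corepresentation $v\in M_n(\C)\ot M$ satisfies $v_{12}^*z_{23}v_{12}=v_{13}z_{23}v_{13}^*$. Slicing the last leg gives
\begin{equation}\label{eq.Zinv}
v^*(1\ot Z)v\subset M_n(\C)\ot Z\;.
\end{equation}
Let $X\subset\Irr$ be the union of the supports of the elements of $Z$. It is countable and closed under conjugation. Let $N$ be the small subalgebra that it generates, so that $Z\subset N$.

{\it Step 1: for every $\al\in\Irr$, we have $X\al=\al X$.} Here $X\al$ is the set of irreducible components of the $\al'\ot\al$, $\al'\in X$, and similarly for $\al X$. By conjugation, it suffices to prove $X\al\subset\al X$ for all $\al$. Write $v=v^\al$, take $y\in Z$ and put $y'=v^*(1\ot y)v$. Applying $\id\ot\Delta$ to $(1\ot y)v=vy'$, we get
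$$\Delta(y)_{23}\,v_{12}=v_{12}\,\bigl(v_{13}\,(\id\ot\Delta)(y')\,v_{13}^*\bigr)\;.$$
By \eqref{eq.Zinv}, slicing the last leg of the bracket produces matrices whose entries are supported in $X$. So $(\id\ot\om)\Delta(y)\,v_{kl}$ is supported in $\al X$ for all $\om\in M_*$ and all $k,l$.

Let $\al'\in\supp y$. By \eqref{eq.schur}, there is a nonzero row vector $c$ such that $\sum_ic_iv^{\al'}_{ij}$ is of the form $(\id\ot\om)\Delta(y)$ for every $j$. Let $P$ be the isotypic projection of a class $\gamma\notin\al X$ in $v^{\al'}\ot v^\al$. The $\gamma$-components of all $\sum_ic_iv^{\al'}_{ij}v^\al_{kl}$ vanish, which says that $(c\ot1)P=0$. By \eqref{eq.partial}, $P=0$. This proves Step 1.

{\it Step 2: $N$ is finite dimensional.} Take a segment $J$ with $N\subset M_J$ and $g\in H$ with $J<gJ$. Since $E_J(u_g^*xu_g)=\vphi(x)1$ for $x\in M_J$, the $M_J$-$M_J$-subbimodule of $L^2(M)$ generated by $u_g\vphi^{1/2}$ is the coarse bimodule $L^2(M_J)\ot L^2(M_J)$. Denote by $P$ the projection onto it.

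Assume that the centralizer $N_\psi$ has no minimal projection and take unitaries $w_n\in N_\psi$ tending to $0$ weakly. By coarseness,
\begin{equation}\label{eq.coarse}
\sup_{b\in N,\,\|b\|\leq1}|\langle (P\eta)b,\,w_nP\eta'\rangle|\to0\quad\text{for all}\;\;\eta,\eta'\in L^2(M)\;.
\end{equation}
Put $\xi=\psi^{1/2}$. Fix $\al$ and a basis $x_1,\ldots,x_m$ of $C_\al$ with $\sigma_t(x_k)=\mu_k^{\ii t}x_k$. By Step 1, the closed span $\cL$ of $C_\al N\xi$ is an $N$-$N$-subbimodule. The map $\C^m\ot L^2(N)\to\cL:e_k\ot\eta\mapsto x_k\eta$ has dense range and is right $N$-linear. It intertwines $\mu^{\ii t}\ot\nabla^{\ii t}$ with $\nabla^{\ii t}$, where $\nabla$ is the modular operator of $\psi$. Its polar part $U$ is a coisometry with the same properties, and the vectors $\eta_k=U(e_k\ot\xi)$ generate $\cL$ as a right module.

The entries $b^n_{kl}$ of $U^*w_nU\in M_m(\C)\ot N$ are contractions with $\sigma_t(b_{kl}^n)=(\mu_l/\mu_k)^{\ii t}b^n_{kl}$. So $b^n_{kl}\xi=(\mu_k/\mu_l)^{1/2}\xi b^n_{kl}$ and
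$$w_n\eta_l=\sum_k(\mu_k/\mu_l)^{1/2}\,\eta_k\,b^n_{kl}\;.$$
By \eqref{eq.coarse}, $\|P\eta_l\|^2=\langle Pw_n\eta_l,w_nP\eta_l\rangle\to0$. So $P\cL=\{0\}$ for every $\al$, which is impossible.

We thus find a minimal projection $e\in N_\psi$. If $x\in eNe$ is an eigenvector of $\sigma_t$, then $x^*x$ and $xx^*$ are equal multiples of $e$, so that the eigenvalue is $1$ by the KMS condition. Since the eigenvectors are total, $eNe=\C e$. Step 2 now follows from Lemma \ref{lem.atom}.

{\it Step 3.} The unital $*$-algebra $D$ generated by $Z$ is finite dimensional and lies in $\cO(M)$. The counit $\epsilon$ is a character of $D$. Let $p\in D$ be the nonzero projection with $yp=\epsilon(y)p$ for all $y\in D$. For every corepresentation $v$, we have $v^*(1\ot p)v\in M_n(\C)\ot D$ by \eqref{eq.Zinv}, and $\id\ot\epsilon$ maps this element to $1$. So $v^*(1\ot p)v(1\ot p)=1\ot p$, that is, $pv_{ij}p=v_{ij}p$. Thus $(1-p)Mp=\{0\}$. Since $M$ is a factor, $p=1$ and $D=\C1$. Then $z=1\ot z_0$. The first equality in the proof shows that $z_0$ is central, hence scalar.
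\end{proof}

\section{Group-like unitaries}

\begin{prop}\label{prop.grouplike}
There exists a segment $J$ such that $\Delta(u_g)=u_g\ot u_g$ for all $g\in G(I\setminus J)$.
\end{prop}

For $g\in G$, we write $X_g=\Delta(u_g)(1\ot u_g^*)$. We first prove a uniform lower bound.

\begin{lemma}\label{lem.height}
There exists $\delta>0$ such that $\|(\id\ot\psi)(X_g)\|_\psi\geq\delta$ whenever $u_g$ belongs to the centralizer of $\psi$.
\end{lemma}

\begin{proof}
Let $D_\eps(g)$ be the infimum of the quantum dimensions of the corepresentations whose coefficient space contains a contraction $x$ with $\|u_g-x\|_\vphi\leq\eps$. It is finite by Kaplansky's theorem. We have $u_gu_h-xy=(u_g-x)u_h+x(u_h-y)$ and $u_h$ centralizes $\vphi$. So $D_{\eps+\eps'}(gh)\leq D_\eps(g)D_{\eps'}(h)$. By Lemma \ref{lem.group}(1), for every sequence $g_n\in G$, there is a constant $C$ such that
$$D_{8\eps}(g_n)\leq C\,D_\eps(c_n)\,D_\eps(c_n^{-1})\,D_\eps(t_n)\,D_\eps(t_n^{-1})\quad\text{for all}\;\;n\;.$$
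The sequences $c_n,t_n$ do not depend on $(g_n)$. If $D_{8\eps}$ were unbounded, we could therefore choose $(g_n)$ violating this estimate. So $D_\eps$ is bounded on $G$ for every $\eps>0$.

On bounded sets, $\|\cdot\|_\vphi$ and $\|\cdot\|_\psi$ both define the strong topology. We thus find $D\geq 1$ such that every $u=u_g$ is at $\|\cdot\|_\psi$-distance at most $1/2$ from the coefficient space of a corepresentation of quantum dimension at most $D$. It follows that there is an $\al\in\Irr$ with $d_\al\leq D$ and $\|u_\al\|_\psi^2\geq3/(4D)$.

Put $p_i=\rho_i^{-1}/d_\al\geq D^{-2}$ and write $u_\al=\sum_{i,j}z_{ij}p_i^{-1/2}v^\al_{ij}$, so that $\|u_\al\|_\psi^2=\Tr(zz^*)$. If $u$ centralizes $\psi$, then $(\id\ot\psi)(X_g)=(\id\ot\psi(u^*\,\cdot\,))\Delta(u)$. The $\al$-component of this element is $\sum_{i,k}(zz^*)_{ik}\,p_k^{1/2}p_i^{-1/2}v^\al_{ik}$. Its squared norm is
$$\sum_{i,k}p_k\,|(zz^*)_{ik}|^2\geq D^{-3}\,\Tr(zz^*)^2\geq\tfrac{9}{16}D^{-5}\;.\qedhere$$
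\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.grouplike}]
Consider the pairs $(N,J)$ where $J$ is a segment with $\psi=\psi\circ E_J$ and $N\subset M_J$ is a small subalgebra. We order them by inclusion. Every countable family of pairs has an upper bound. If $g\in G(I\setminus J)$, then $u_g$ commutes with $N$, and it centralizes $\psi$ because $E_J\circ\Ad u_g=E_J$. Writing $\|\cdot\|_2$ for the norm given by $\psi\ot\psi$, we define
$$T_N(g)=(\id\ot E_N)(X_g)\quad\text{and}\quad m(N,J)=\inf\{\|T_N(g)\|_2\mid g\in G(I\setminus J)\}\;.$$
The function $m(N,J)$ is increasing. So it attains its supremum $m$, and $m\geq\delta>0$ by Lemma \ref{lem.height}. Let $(N_0,J_0)$ be any pair with $m(N_0,J_0)=m$. We claim that
\begin{equation}\label{eq.claim}
X_h\in M\ovt N_0\quad\text{for all}\;\;h\in G(I\setminus J_0)\;.
\end{equation}
Fix $h$ and put $a=T_{N_0}(h)$. For every $(N,J)\geq(N_0,J_0)$ with $u_h\in N$ and every $\eps>0$, choose $g\in G(I\setminus J)$ with $\|T_N(g)\|_2\leq m+\eps$. This gives nets of contractions $b=T_N(g)$ and $b_0=T_{N_0}(g)$, indexed by $(N,J,\eps)$. Since $b_0$ is an orthogonal projection of $b$ and $\|b_0\|_2\geq m$, we have $b-b_0\to0$ strongly.

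The unitary $X_g$ commutes with $\Delta(N)\subset N\ovt N$, and so does $b$. By Proposition \ref{prop.irred}, every weak limit point of $b^*b$ is scalar. So $b^*b\to m^21$ weakly and $\|ba\|_2\to m\|a\|_2$.

Since $X_h\in N\ovt N$ commutes with $1\ot u_g$, we have $X_{gh}=X_gX_h$ and $T_N(gh)=bX_h$. Therefore
$$T_{N_0}(gh)=(\id\ot E_{N_0})((b-b_0)X_h)+(b_0-b)a+ba\;.$$
The first two terms tend to $0$ in $\|\cdot\|_2$. Because $gh\in G(I\setminus J_0)$, we conclude that $m\leq m\|a\|_2$. So $\|a\|_2=1=\|X_h\|_2$ and \eqref{eq.claim} is proved.

The opposite comultiplication has the same Haar state and the same small subalgebras. Enlarging $(N_0,J_0)$, we may thus also assume that $\Delta(u_h)(u_h^*\ot1)\in N_0\ovt M$. Then $\Om_h=\Delta(u_h)(u_h\ot u_h)^*$ belongs to $N_0\ovt N_0$ for all $h\in G(I\setminus J_0)$.

The algebras $\Delta(N)'\cap N_0\ovt N_0$ decrease with $N$ and have intersection $\C1$ by Proposition \ref{prop.irred}. The unit ball of $N_0\ovt N_0$ is weakly compact and metrizable, so that countably many of them already have intersection $\C1$. We thus find $(N_1,J_1)\geq(N_0,J_0)$ with $\Delta(N_1)'\cap N_0\ovt N_0=\C1$. For $h\in G(I\setminus J_1)$, the unitary $\Om_h$ commutes with $\Delta(N_1)$ and must be scalar. So $h\mapsto\Om_h$ is a character of $G(I\setminus J_1)$. By Lemma \ref{lem.group}(2), it is trivial on $G(I\setminus J)$ for a larger segment $J$.
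\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{sec.proofB}

Fix $J$ as in Proposition \ref{prop.grouplike}, large enough so that $\psi=\psi\circ E_J$. Write $P_F=M_F\ovt M_F$, $\vartheta_g=\Ad(u_g\ot u_g)$ and $\Om_g=\Delta(u_g)(u_g\ot u_g)^*$. Then $\Om_{gh}=\Om_g\vartheta_g(\Om_h)$ for all $g,h\in G$, and $\Om_k=1$ for $k\in G(I\setminus J)$. Define
$$\cE=\{x\in M\ovt M\mid\Delta(u_g)x=x(u_g\ot u_g)\;\;\text{for all}\;\;g\in G\}\;.$$

\begin{lemma}\label{lem.untwist}
The range projections of the elements of $\cE\cap P_J$ have supremum $1$.
\end{lemma}

\begin{proof}
Let $h\in H$ with $J<hJ$. If $k$ is supported outside $J\cup hJ$, then both $k$ and $h^{-1}kh$ belong to $G(I\setminus J)$, so that $\vartheta_k(\Om_h)=\Om_{kh}=\Om_h$. By Lemma \ref{lem.commutant}, $\Om_h\in P_{J\cup hJ}=P_J\ovt P_{hJ}$. Let $\cE_0\subset P_J$ be the set of slices of $\Om_h$ by normal functionals on $P_{hJ}$. Since $\Om_h$ is unitary, their range projections have supremum $1$.

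The set $\cE_0$ does not depend on $h$. Indeed, if also $h'\in H$ and $J<h'J$, take $k\in H$ supported outside $J$ such that $kh=h'$ on $J$. Then $\Om_{h'}=\vartheta_k(\Om_h)$, while $\vartheta_k$ is the identity on $P_J$ and maps $P_{hJ}$ onto $P_{h'J}$.

Given $g\in G$, take a segment $J'\supset J$ that contains the support of $g$, and choose $h$ with $J'<hJ$. As above, Lemma \ref{lem.commutant} gives $\Om_g\in P_{J'}$. Since $h^{-1}gh\in G(I\setminus J)$, we have $\Om_h=\Om_{gh}=\Om_g\vartheta_g(\Om_h)$. This is an equality in $P_{J'}\ovt P_{hJ}$ and $\vartheta_g$ is the identity on $P_{hJ}$. Slicing gives $x=\Om_g\vartheta_g(x)$ for all $x\in\cE_0$. So $\cE_0\subset\cE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{lem.commutant}, $y^*x\in\C1$ for all $x,y\in\cE$. This turns $\cE$ into a Hilbert space. An orthonormal basis $(x_\mu)$ consists of isometries with orthogonal ranges, and $\sum_\mu x_\mu x_\mu^*=1$ by Lemma \ref{lem.untwist}. With $\cK$ the $\ell^2$-space of the index set, we obtain the normal unital $*$-homomorphism
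$$\Phi:M\to M\ovt M\ovt \mathcal{B}(\cK):\Phi(a)=\sum_{\mu,\nu}x_\mu^*\Delta(a)x_\nu\ot e_{\mu\nu}\;.$$
We have $\Phi(u_g)=u_g\ot u_g\ot1$. By Proposition \ref{prop.irred}, $\Phi(M)$ has trivial relative commutant.

Since $B_i$ commutes with $u_g$ for all $g\in G(I\setminus\{i\})$, Lemma \ref{lem.commutant} gives $\Phi(B_i)\subset B_i\ovt B_i\ovt\mathcal{B}(\cK)$. Because $H$ is transitive on $I$, all these restrictions are given by the same map $\Phi_0:B\to B\ovt B\ovt\mathcal{B}(\cK)$. Let $Q\subset\mathcal{B}(\cK)$ be the von Neumann algebra generated by the slices of $\Phi_0(B)$. For $i\neq j$, the algebras $\Phi(B_i)$ and $\Phi(B_j)$ commute, while $B_i$ and $B_j$ are in tensor product position. So $Q$ is abelian. On the other hand, $1\ot1\ot Q'$ commutes with $\Phi(M)$, so that $Q'=\C1$. Hence $\dim\cK=1$.

So $\cE$ is spanned by a unitary $\Om\in P_J$ and $\Delta=\Ad\Om\circ\Phi$. For $i\notin J$, the unitary $\Om$ commutes with $B_i\ovt B_i$, so that $\Delta=\Phi$ on $B_i$. Also $\psi=\psi\circ E_J=\vphi$ on $B_i$. It follows that $\Delta'=\Phi_0$ is coassociative and has $\vphi_B$ as an invariant state. Since $S=G(\{i\})$ is group-like, $\Delta'$ is admissible and $\Phi=\Delta'_\wrr$.
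\end{proof}

\section{Vanishing of twists}\label{sec.twist}

A \emph{matrix action} of a compact quantum group $(M,\Delta)$ is a unital $*$-homomorphism $\delta:M_n(\C)\to M_n(\C)\ot M$ satisfying $(\id\ot\Delta)\delta=(\id\ot\text{flip})(\delta\ot\id)\delta$. It is \emph{ergodic} if only the scalars satisfy $\delta(a)=a\ot1$. It is \emph{inner} if $\delta(a)=V^*(a\ot1)V$ for a corepresentation $V$. The relation between twists and projective corepresentations is due to \cite{DeC10}, see also \cite[Section 2]{DV25}. For wreath products, it can be obtained directly.

\begin{prop}\label{prop.twist}
Let $M=W(B,S)$ and $\Delta_0=(\Delta_B)_\wrr$. Assume that every ergodic matrix action of $(M,\Delta_0)$ is inner. If $\Om\in M\ovt M$ is a unitary such that $\Delta=\Ad\Om\circ\Delta_0$ is a compact quantum group structure, then $(M,\Delta)\cong(M,\Delta_0)$.
\end{prop}

\begin{proof}
Put $\Gamma(a)=\Delta_0(a)\Om^*$ and $\Gamma_1(a)=\Om\Delta_0(a)$. We have $\Gamma(a)\Gamma(b)^*=\Delta_0(ab^*)$ and $\Gamma(a)^*\Gamma(b)=\Delta(a^*b)$. By coassociativity and Lemma \ref{lem.commutant}, the unitaries $(\Om\ot1)(\Delta_0\ot\id)(\Om)$ and $(1\ot\Om)(\id\ot\Delta_0)(\Om)$ are proportional. So there is a $\zeta\in\T$ with
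\begin{equation}\label{eq.coass}
(\Gamma\ot\id)\Gamma=\zeta\,(\id\ot\Gamma)\Gamma\;.
\end{equation}

We first find $z\neq0$ such that $\Gamma(z)$ lies in the algebraic tensor product $M\odot M$. Take a segment $J$ with $\Om\in M_J\ovt M_J$ and $g\in H$ with $J<gJ$. Using $\Ad u_g$, we identify $M_{J\cup gJ}$ with $M_J\ovt M_J$. For $y$ in this algebra, we have
$$\Delta(yu_g)(u_g\ot u_g)^*=\Om\,\Delta_0(y)\,(u_g\ot u_g)\Om^*(u_g\ot u_g)^*\;,$$
which becomes $(\Gamma_1\ot\Gamma)(y)$ after exchanging the two middle legs. In particular, $M_{J\cup gJ}u_g$ is stable under taking left and right slices of $\Delta$. So a nonzero Fourier component of $u_g$ with respect to $\Delta$ has the form $yu_g$, and $(\Gamma_1\ot\Gamma)(y)$ is a nonzero finite sum $\sum_k(y_k)_{13}(y_k')_{24}$. Applying suitable normal functionals $\om,\om'$ to the first two legs, we find that $z=((\om\ot\om')\Gamma_1\ot\id)(y)$ is as required.

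By \eqref{eq.coass}, the slices $(\id\ot\om)\Gamma(z)$ form a nonzero finite dimensional subspace $Z\subset M$ with $\Gamma(Z)\subset Z\odot M$. Choose such a subspace of minimal dimension $n$, with a basis satisfying $\vphi(z_jz_k^*)=\delta_{jk}$. Define $Y\in M_n(\C)\ot M$ by $\Gamma(z_j)=\sum_iz_i\ot Y_{ji}$. The invariance of $\vphi$ gives $YY^*=1$ and \eqref{eq.coass} gives
\begin{equation}\label{eq.proj}
\zeta\,(\id\ot\Gamma)(Y)=Y_{13}Y_{12}\;.
\end{equation}
The projection $p=Y^*Y$ satisfies $(\id\ot\Delta)(p)=Y_{12}^*p_{13}Y_{12}\leq p_{12}$. Since the Haar state of $\Delta$ is faithful and invariant, equality holds and $p=p_0\ot1$ with $p_0\in M_n(\C)$. From $Y=Yp$, we get $\Gamma(Z)\subset Z_0\odot M$ for a subspace $Z_0\subset Z$ whose dimension is the rank of $p_0$. By minimality, $Y$ is unitary.

By \eqref{eq.proj}, $a\mapsto Y(a\ot1)Y^*$ is a matrix action of $(M,\Delta_0)$. Cutting $Y$ with a minimal invariant projection, we may assume that it is ergodic. It is then implemented by a corepresentation $V$, so that $VY=1\ot w$ for a unitary $w\in M$. Multiplying \eqref{eq.proj} on the left by $V_{12}V_{13}$, we get $\zeta\Delta_0(w)\Om^*=w\ot w$. So $\Ad w$ is an isomorphism of $(M,\Delta)$ onto $(M,\Delta_0)$.
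\end{proof}

\section{\boldmath Relative rigidity of $\SU_q(2)$}\label{sec.suq}

For $0<|q|<1$, the Hopf $*$-algebra of $\SU_q(2)$ is universally generated by elements $a,c$ such that $\bigl(\begin{smallmatrix}a&-qc^*\\c&a^*\end{smallmatrix}\bigr)$ is a corepresentation \cite{Wo87}. We denote its von Neumann algebra by $A^q$. The circle acts by the quantum group automorphisms $\be_z(a)=a$, $\be_z(c)=zc$. Put $\la=q^2$ and $\N=\{0,1,\ldots\}$. We use the standard identification
$$A^q=\mathcal{B}(\ell^2(\N))\ovt L^\infty(\T)\quad\text{with Haar state}\quad h=(1-\la)\,(\Tr\ot\textstyle\int)(D\,\cdot\,)\;,\quad D=\sum_n\la^ne_n\;.$$
Here the $e_n$ are the diagonal minimal projections of $\mathcal{B}(\ell^2(\N))$. The action $\be$ fixes $\mathcal{B}(\ell^2(\N))$ and satisfies $\be_z(w)=zw$, where $w$ is the canonical generator of $L^\infty(\T)$.

\begin{thm}\label{thm.suq}
Assume that $q^2\leq1/3$. Let $\Delta$ be a compact quantum group structure on $A=A^q$ with Haar state $h$, such that all $\be_z$ are quantum group automorphisms. Then there are $\eps,\eps'\in\{\pm1\}$ and an isomorphism $\pi$ of $(A,\Delta)$ onto $\SU_{\eps q}(2)$ with $\pi\circ\be_z=\be_{z^{\eps'}}\circ\pi$ for all $z\in\T$.
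\end{thm}

\begin{proof}
We have $\sigma_t=\Ad D^{\ii t}$. We say that $x\in A$ has \emph{degree} $k$ if $\sigma_t(x)=\la^{\ii kt}x$. For $x\neq0$, this means that $k\in\Z$ and $xe_n=e_{n+k}x$ for all $n$, where $e_n=0$ for $n<0$. Given a corepresentation $v$ of $(A,\Delta)$, we write $\rho_i=\la^{r_i}$ and call the $r_i$ its \emph{weights}. So $v_{ij}$ has degree $r_i+r_j$. Since the coefficients are total, every integer is the degree of some coefficient of an irreducible corepresentation.

{\it Step 1: the weights of an irreducible $v$ are symmetric and have multiplicity one.} By \eqref{eq.flows}, $(\rho^{-1}\ot D)v=v(\rho\ot D)$. Taking the trace of positive powers, we see that $\rho$ and $\rho^{-1}$ have the same eigenvalues, with multiplicities.

An $h$-preserving automorphism or anti-automorphism of $A$ preserves the trace $\Tr\ot\int$, because the trace of an abelian projection is the value of $h$ on its central support. It therefore fixes $D$. This applies to $\kappa_t$ and $R$. They also commute with $\be$ and preserve the center. So $R(w)\in\T w$ and $\kappa_t(w)=\la^{\ii\nu t}w$ for some real $\nu$. If $r_i=r=-r_j$, then $v_{ij}$ lies in $\ell^\infty(\N)\ovt L^\infty(\T)$ and $\kappa_t(v_{ij})=\la^{\ii rt}v_{ij}$. As $h$ is not a trace, nonzero weights occur. So $\nu\neq0$ and $v_{ij}\in\ell^\infty(\N)w^{r/\nu}$. On this space, $R$ is a scalar. By \eqref{eq.flows},
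\begin{equation}\label{eq.selfconj}
v_{ji}^*\in\C v_{ij}\quad\text{whenever}\;\;r_i=-r_j\;.
\end{equation}
In particular, $v$ is self-conjugate. So $v_{ji}^*=\sum_{k,l}L_{jk}v_{kl}(L^{-1})_{li}$ for all $i,j$ and some invertible matrix $L$. By \eqref{eq.selfconj}, row $j$ of $L$ is supported at $i$, for \emph{every} $i$ with $r_i=-r_j$. So there is only one such $i$.

We now label the rows and columns of $v$ by its weights. We also found that $v_{rs}^*\in\C v_{-r,-s}$.

{\it Step 2: $2\nu=\pm1$ and $\be_z(v_{rs})=z^{(r-s)/2\nu}v_{rs}$.} By continuity, $\be$ preserves the coefficient space of $v$. Since it commutes with $\sigma_t$ and $\kappa_t$, we have $\be_z(v_{rs})=z^{m(r,s)}v_{rs}$ with $m(r,s)\in\Z$. Compatibility with $\Delta$ gives $m(r,s)+m(s,s')=m(r,s')$, and taking adjoints gives $m(-s,-r)=m(r,s)$. Since $m(r,-r)=r/\nu$, we get
$$r/\nu=m(r,s)+m(s,-s)+m(-s,-r)=2m(r,s)+s/\nu\;.$$
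All degrees $r+s=2\nu\,m(r,-s)$ thus lie in $2\nu\Z$, so that $1\in2\nu\Z$. Some coefficient has $m(r,s)=1$, so that $2\nu=r-s\in\Z$. This proves Step 2. Since $w$ is an eigenvector of $\kappa_t$, the number $\nu=\pm1/2$ occurs as a weight.

{\it Step 3: highest weights.} Let $\ell/2$ be the largest weight of an irreducible $v$, so that $\ell\in\N$. We have $v_{\ell/2,-\ell/2}=f\,w^{\ell/2\nu}$ with $f\in\ell^\infty(\N)$ and $|f|\leq1$. Since $v$ intertwines the top spectral projections of $\rho\ot D$ and $\rho^{-1}\ot D$, we have $|f(0)|=1$. For two such functions, $|h(\overline{f}f')|\geq(1-\la)-\la>0$. By orthogonality, $\ell$ determines $v$ up to equivalence. We write $v^\ell$, $f_\ell$, $d_\ell$ and denote by $\Sigma\subset\N$ the set of all $\ell$ that occur. Put
$$T_\ell=\{s\in\N\mid\ell/2-s\;\text{is a weight of}\;v^\ell\}\quad\text{and}\quad x^\ell_s=v^\ell_{\ell/2-s,\,-\ell/2}\;\;\text{for}\;\;s\in T_\ell\;.$$
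Then $\{0,\ell\}\subset T_\ell=\ell-T_\ell$, the element $x_s^\ell$ has degree $-s$, and $d_\ell=\la^{-\ell/2}\sum_{s\in T_\ell}\la^s$.

Let $\ell,\ell'\in\Sigma$. The extreme weights of $v^\ell\ot v^{\ell'}$ have multiplicity one. So $\ell+\ell'\in\Sigma$ and $v^{\ell+\ell'}$ occurs once, on a subspace that contains both extreme weight vectors. Let $P$ be the projection onto it. By \eqref{eq.partial}, $(\phi^-_\ell\ot\id)(P)\geq(1-\la)^2$. The state $\phi_\ell^-$ gives mass at least $1-\la$ to the highest weight vector $\xi$. So every unit weight vector $\eta$ of $v^{\ell'}$ satisfies $\|P(\xi\ot\eta)\|^2\geq(1-\la)^2-\la\geq1/9$. Since $P$ preserves weights, we conclude that
\begin{equation}\label{eq.cartan}
T_{\ell'}\subset T_{\ell+\ell'}\quad\text{and}\quad x_s^{\ell+\ell'}=\mu\,x_0^\ell\,x_s^{\ell'}\;\;\text{with}\;\;|\mu|\leq3\;\;\text{for all}\;\;s\in T_{\ell'}\;.
\end{equation}
For $s=0$, we have $|\mu|=1$. So there is a function $F:\N\to[0,1]$ with $F(0)=1$ and $|f_\ell|=F^\ell$ for all nonzero $\ell\in\Sigma$.

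{\it Step 4: $\Sigma$ is cofinite in $\N$.} Since $\Sigma$ is closed under addition, we must show that its greatest common divisor $k$ equals $1$. By Step 2, $k$ is odd. Assume that $k>1$ and put $T=\bigcup_\ell T_\ell$. Since degree $1$ occurs, $T\not\subset k\Z$. Let $s$ be the smallest element of $T\setminus k\Z$, with $s\in T_\ell$. In $v^\ell\ot v^\ell$, the weight $\ell-s$ has multiplicity at least $2$. So it occurs in a component $v^{2\ell-2j}$ with $j\geq1$ an integer. Then $k$ divides $2j$, hence $j$. Now $s-j\in T\setminus k\Z$ contradicts the minimality of $s$.

{\it Step 5: $T=\N$.} Put $E=\{n\mid F(n)=1\}$. By \eqref{eq.schur}, $h(F^{2\ell})=\bigl(\sum_{s\in T_\ell}\la^s\bigr)^{-1}$. By \eqref{eq.cartan} and Step 4, each element of $T$ lies in $T_\ell$ for all large $\ell$. Letting $\ell\to\infty$, we get
\begin{equation}\label{eq.tiling}
\Bigl(\sum_{n\in E}\la^n\Bigr)\Bigl(\sum_{s\in T}\la^s\Bigr)=\sum_{n\in\N}\la^n\;.
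\end{equation}
Fix $n\in\N$ and $\ell'\in\Sigma$ with $T\cap[0,n]\subset T_{\ell'}$. The $x_s^{\ell+\ell'}$ form a column of a unitary matrix. By \eqref{eq.cartan}, for all nonzero $\ell\in\Sigma$,
$$1\leq\sum_{s\in T,\,s\leq n}\|x_s^{\ell+\ell'}e_n\|^2\leq9\sum_{s\in T,\,s\leq n}F(n-s)^{2\ell}\;.$$
So $n\in E+T$. By \eqref{eq.tiling}, every $n$ then has exactly one such decomposition. Since $T\supset\Sigma$ is cofinite, $E=\{0\}$ and $T=\N$.

{\it Step 6: conclusion.} By \eqref{eq.cartan}, $s\in T_\ell$ whenever $s$ and $\ell-s$ belong to $\Sigma$. Together with Steps 4 and 5 and the symmetry of $T_\ell$, this gives $T_\ell=\{0,\ldots,\ell\}$ for all large $\ell$. The map $\chi(v)=\sum_iX^{2r_i}$ is a ring homomorphism from the fusion ring to $\Z[X^{\pm1}]$. It is injective, because $\chi(v^\ell)$ has degree $\ell$. Its image contains $[\ell]=X^\ell+X^{\ell-2}+\cdots+X^{-\ell}$ for all large $\ell$. Since $[\ell][\ell+k]=[k]+[k+2]+\cdots+[2\ell+k]$, it contains every $[k]$, by downward induction on $k$. Taking $k=1$, we get $1\in\Sigma$. So $\Sigma=\N$ and $\chi(v^\ell)=[\ell]$ for all $\ell$.

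Put $a=v^1_{-1/2,-1/2}$ and $c=v^1_{1/2,-1/2}$. By Step 1, $v^1=\bigl(\begin{smallmatrix}a&\mu c^*\\c&\mu'a^*\end{smallmatrix}\bigr)$ for scalars $\mu,\mu'$. The counit gives $\mu'=1$, the equality $\Delta(a^*)=\Delta(a)^*$ shows that $\mu$ is real, and \eqref{eq.schur} gives $\mu^2=\la$. Writing $\mu=-\eps q$, we obtain a morphism of Hopf $*$-algebras from $\cO(\SU_{\eps q}(2))$ to $\cO(A,\Delta)$. It maps the spin $\ell/2$ corepresentation to one with $\chi=[\ell]$, that is, to $v^\ell$. So it is bijective and extends to the von Neumann algebras. By Step 2, its inverse $\pi$ is equivariant, with $\eps'=2\nu$.
\end{proof}

\section{\boldmath Examples of W$^*$-superrigid quantum groups of type III}\label{sec.examples}

Let $(B,\Delta_B)$ and $S$ be as in the introduction. We call the pair $(B,S)$ \emph{rigid} if for every admissible $\Delta'$, there is an isomorphism $(B,\Delta')\to(B,\Delta_B)$ that maps $S$ onto $S$. Such an isomorphism preserves $\vphi_B$. Applying it in every coordinate, we get an isomorphism from $\Delta'_\wrr$ to $(\Delta_B)_\wrr$ that maps the group $\{u_g\}_{g\in G}$ onto itself.

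Our first aim is to build a rigid pair in which both signs in Theorem \ref{thm.suq} are absorbed by automorphisms of a free group. Write $A^q=A^q_0\oplus A^q_1$ for the $\Z/2\Z$-grading in which $a$ and $c$ are odd. Let $K$ be the free group on $k_1,k_2$ and define $p:K\to\Z/2\Z$ by $p(k_1)=1$ and $p(k_2)=0$. For a character $\theta$ of $K$, let $K$ act on $A^q$ by $\be_{\theta(k)}$. The crossed product $A^q\rtimes K$ is a compact quantum group in which the canonical unitaries $u_k$ are group-like. We define the compact quantum group
$$B(q,\theta)=\overline{\operatorname{span}}\{xu_k\mid k\in K,\;x\in A^q_{p(k)}\}\subset A^q\rtimes K\;.$$
It contains the icc group $S_0=\{u_s\mid s\in\operatorname{Ker}p\}$.

\begin{prop}\label{prop.base}
Assume that $q^2\leq1/3$, that $\theta(k_1)=\ii$ and that $\theta(k_2)$ is not a root of unity. Then $(B(q,\theta),S_0)$ is rigid.
\end{prop}

\begin{proof}
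Write $A=A^q$ and let $\Delta'$ be admissible. For $k\in K$ and $x\in A_{p(k)}$, the element $\Delta'(xu_k)(u_k\ot u_k)^*$ commutes with $u_s\ot u_s$ for all $s\in[K,K]$. Since every nontrivial element of $K$ has infinitely many $[K,K]$-conjugates, it lies in $A_{p(k)}\ovt A_{p(k)}$. It does not change when we multiply $k$ on the right by an element of $\operatorname{Ker}p$. So there is a normal linear map $\Delta_1:A\to A\ovt A$ such that
$$\Delta'(xu_k)=\Delta_1(x)(u_k\ot u_k)\quad\text{for all}\;\;k\in K,\;x\in A_{p(k)}\;.$$
Multiplying on the left by the group-like $u_{k_2}$, we get $\Delta_1\circ\be_z=(\be_z\ot\be_z)\circ\Delta_1$ for $z=\theta(k_2)$, and thus for all $z\in\T$. It then follows from the corresponding properties of $\Delta'$ that $\Delta_1$ is a coassociative unital $*$-homomorphism for which $h$ is invariant.

Theorem \ref{thm.suq} provides an equivariant isomorphism $\pi$ of $(A,\Delta_1)$ onto $\SU_{\eps q}(2)$. Since $\Delta_1(A_j)\subset A_j\ovt A_j$, every irreducible coefficient space of $\Delta_1$ lies in $A_0$ or in $A_1$. The two dimensional corepresentation generates $A$, so that its coefficients lie in $A_1$. So $\pi$ preserves the grading and $xu_k\mapsto\pi(x)u_k$ is an isomorphism of $(B(q,\theta),\Delta')$ onto $B(\eps q,\theta^{\eps'})$.

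Next, $\SU_{-q}(2)$ is a graded twist of $\SU_q(2)$, see \cite{BNY15}. Explicitly, equip $\cO(\SU_q(2))$ with the product $x\cdot y=x\,\be_{-1}^j(y)$ and the involution $x^\star=\be_{-1}^j(x^*)$ for $x$ of parity $j$, keeping $\Delta$ and $\be$. The fundamental corepresentation stays unitary and becomes $\bigl(\begin{smallmatrix}a&qc^\star\\c&a^\star\end{smallmatrix}\bigr)$, and the resulting Hopf $*$-algebra is $\cO(\SU_{-q}(2))$. Hence, for every character $\theta'$, the map $xu_k\mapsto xu_k$ is an isomorphism $B(-q,\theta')\cong B(q,(-1)^p\theta')$.

Finally, the automorphism $(k_1,k_2)\mapsto(k_1^{-1},k_2)$ of $K$ transforms $\theta$ into $(-1)^p\theta$, and $(k_1,k_2)\mapsto(k_1^{-1},k_2^{-1})$ transforms $\theta$ into $\theta^{-1}$. Both preserve $p$. So $B(\eps q,\theta^{\eps'})\cong B(q,\theta)$. All these isomorphisms map $S_0$ onto $S_0$.
\end{proof}

To reach all types, we combine two parameters. Fix $\theta$ as in Proposition \ref{prop.base} and $q_1,q_2>0$ with $q_j^2\leq1/3$. Put $M_j=W(B(q_j,\theta),S_0)$ and let $G_j\subset M_j$ be its group of canonical unitaries. By Lemma \ref{lem.commutant}, $G_1\times G_2$ is icc. We define
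$$M=W(M_1\ovt M_2,\;G_1\times G_2)\;,$$
with its natural comultiplication $\Delta_0$.

\begin{lemma}\label{lem.rigidpair}
The pair $(M_1\ovt M_2,G_1\times G_2)$ is rigid.
\end{lemma}

\begin{proof}
Let $\Delta'$ be admissible and let $C\subset M_1$ be the copy of $B(q_1,\theta)$ at $i\in I$. It commutes with $G_1(I\setminus\{i\})\times G_2$. Applying Lemma \ref{lem.commutant} to $M_1$ and to $M_2$, we get $\Delta'(C)\subset C\ovt C$. This restriction is an admissible structure on $B(q_1,\theta)$ and it does not depend on $i$, by transitivity. The same holds for $M_2$. So $\Delta'$ is a tensor product of two induced structures, and Proposition \ref{prop.base} applies to both.
\end{proof}

\begin{lemma}\label{lem.inner}
Every ergodic matrix action of $(M,\Delta_0)$ is inner.
\end{lemma}

\begin{proof}
By a grading of a Hopf $*$-algebra $\cO$, we mean a $*$-algebra grading by a group such that $\Delta(\cO_g)\subset\cO_g\odot\cO_g$. If $\cO(B)$ is graded by a torsion free group $\Lambda\supset S$, with $s\in S$ in degree $s$, then $\cO(W(B,S))$ is graded in the same way by the torsion free group $\Lambda^I\rtimes H\supset G$, and its neutral component is the algebraic tensor product of the copies of $\cO(B)_e$. Starting from the $K$-grading of $B(q_j,\theta)$ and using this twice, we get a grading of $\cO=\cO(M)$ by a torsion free group. The component $\cO_e$ is the tensor product, over all copies of $B(q_1,\theta)$ and $B(q_2,\theta)$ in $M$, of the even parts of the $\cO(\SU_{q_j}(2))$.

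Let $\delta$ be an ergodic action on $M_n(\C)$. The subspaces $D_g=\{a\mid\delta(a)\in M_n(\C)\ot\cO_g\}$ are invariant and form a grading of $M_n(\C)$. If $D_g\neq\{0\}$, the span of $D_gD_g^*$ is a nonzero invariant ideal of $D_e$. Its unit $z$ satisfies $\delta(z)\leq z\ot1$. So $z$ dominates the positive scalar $(\id\ot\vphi)\delta(z)$ and $z=1$. It follows that $D_{g^k}\neq\{0\}$ for all $k\geq1$, so that $g=e$.

We may thus view $\delta$ as an ergodic matrix action of a finite direct product of copies of $\SU_{q_1}(2)$ and $\SU_{q_2}(2)$. The dual of $\SU_q(2)$ is torsion free by \cite[Section 3]{Vo09}, and torsion freeness passes to direct products by \cite{ADC15}. This implies that all matrix actions of the product are inner. So $\delta(a)=V^*(a\ot1)V$ for a corepresentation $V$ of the product. By ergodicity, $V$ is irreducible, so that it has a parity in every coordinate. Multiplying $V$ on the left by $u_{k_1}$ in each odd coordinate, we obtain a corepresentation of $(M,\Delta_0)$ that implements $\delta$.
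\end{proof}

\begin{thm}\label{thm.main}
The compact quantum group $(M,\Delta_0)$ is quantum W$^*$-superrigid. The factor $M$ is of type III and the nonzero part of its invariant $S(M)$ is the closed multiplicative group generated by $q_1^2$ and $q_2^2$.
\end{thm}

\begin{proof}
By Theorem \ref{thmB} and Lemma \ref{lem.rigidpair}, every compact quantum group structure on $M$ is isomorphic to one of the form $\Ad\Om\circ\Delta_0$. By Lemma \ref{lem.inner} and Proposition \ref{prop.twist}, it is isomorphic to $\Delta_0$.

The modular operator of $\vphi$ is diagonalizable and its eigenvalues form the group generated by $q_1^2$ and $q_2^2$. By Lemma \ref{lem.commutant}, the centralizer of $\vphi$ is a factor. So $S(M)$ equals the spectrum of this modular operator, by \cite[Corollaire 3.2.7]{Co73}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $0<\la<1$, take $n$ with $\la^n\leq1/3$ and apply Theorem \ref{thm.main} with $q_1^2=\la^n$ and $q_2^2=\la^{n+1}$. If $\la=1$, take $q_1^2=1/4$ and $q_2^2=1/5$.
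\end{proof}

\end{document}
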